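# A short proof of the Paul–Zanelli theorem on WKB states with weak KAM phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul and Zanelli showed that a WKB state on the torus whose phase is a weak KAM solution has a monokinetic Wigner measure, and that this form persists under the Schrödinger flow. We give an elementary proof. By monotonicity of chord slopes, the difference quotient of the phase at scale $\hbar$ lies between two continuous functions that do not depend on $\hbar$. Weak convergence of the densities then gives the initial measure, and an integration by parts propagates it. The argument also yields a rate of convergence.

## 1. The theorem

### The phase

Let $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$, $V\in C^\infty(\mathbb T^n;\mathbb R)$ and
$$H=\tfrac12|\eta|^2+V(x),\qquad L=\tfrac12|\eta|^2-V(x).$$
Velocity and momentum coincide here. Write $\Phi^t$ for the Hamiltonian flow on $\mathbb T^n\times\mathbb R^n$, and put $\operatorname{pr}(x,\eta)=x$.

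Fix $P\in\mathbb R^n$. Let $w$ be a *Mather measure*: a compactly supported invariant probability measure minimizing $\int(L-P\cdot\eta)\,dw$. The minimum is $-\bar H(P)$, where $\bar H$ is the effective Hamiltonian. Thus
$$\int\big(L-P\cdot\eta+\bar H(P)\big)\,dw=0.\tag{1}$$
Put $\sigma=\operatorname{pr}_*w$.

Let $v$ be a weak KAM solution of $H(x,P+\nabla v)=\bar H(P)$ in the sense of Fathi [F], and put $S(x)=P\cdot x+v(x)$ on $\mathbb R^n$. For an absolutely continuous curve $\gamma:[0,1]\to\mathbb R^n$, let
$$I(\gamma)=\int_0^1\big(L(\gamma,\dot\gamma)+\bar H(P)\big)\,ds.$$
We use only that $v$ is continuous and periodic and satisfies its defining Lax–Oleinik identity at time one. For negative and positive type respectively, this reads
$$S(x)=\inf_{\gamma(1)=x}\{S(\gamma(0))+I(\gamma)\},\qquad S(x)=\sup_{\gamma(0)=x}\{S(\gamma(1))-I(\gamma)\}.\tag{2}$$

### The states

Let $\hbar\to0$ along a sequence in $(0,1]$ with $P/\hbar\in\mathbb Z^n$. Let $a_\hbar\in H^1(\mathbb T^n)$ satisfy
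$$\|a_\hbar\|_2=1,\qquad \hbar\|\nabla a_\hbar\|_2\to0,\qquad |a_\hbar|^2dx\rightharpoonup m.\tag{3}$$
Define
$$\varphi_\hbar=a_\hbar e^{iS/\hbar},\qquad U_\hbar^t=\exp\Big(-\frac{it}{\hbar}\Big(-\frac{\hbar^2}{2}\Delta+V\Big)\Big).$$

### The Wigner transform

We use the Lions–Paul test space $\mathcal A$ [LP]. It consists of the functions
$$\phi(x,\eta)=\int_{\mathbb R^n}\hat\phi(x,y)e^{iy\cdot\eta}\,dy,\qquad \hat\phi\in L^1\big(\mathbb R^n_y;C(\mathbb T^n_x)\big),$$
with norm $\|\phi\|_{\mathcal A}=\int\|\hat\phi(\cdot,y)\|_\infty\,dy\ge\|\phi\|_\infty$. The space $C_c^\infty(\mathbb T^n\times\mathbb R^n)$ is dense in $\mathcal A$, as one sees by approximating $\hat\phi$ with sums of products.

For $u\in L^2(\mathbb T^n)$, set
$$R_\hbar u(x,y)=u\big(x+\tfrac{\hbar y}2\big)\,\overline{u\big(x-\tfrac{\hbar y}2\big)},\qquad \langle W_\hbar u,\phi\rangle=\iint\hat\phi\;R_\hbar u\,dx\,dy.$$
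This is the toroidal Wigner transform of [PZ] in Fourier form (see §4). If $\|u\|_2=1$, Cauchy–Schwarz gives
$$\|R_\hbar u(\cdot,y)\|_1\le1,\qquad |\langle W_\hbar u,\phi\rangle|\le\|\phi\|_{\mathcal A}.\tag{4}$$

**Theorem.** *Assume (3) and $m\ll\sigma$, and write $m=g\sigma$ with $g$ Borel.*

**(a)** *The map $\Gamma(x)=(x,\nabla S(x))$ is defined on $\operatorname{supp}\sigma$. There it depends neither on $v$ nor on its type, and $w=\Gamma_*\sigma$.*

**(b)** *Put $g_t=g\circ\operatorname{pr}\circ\,\Phi^{-t}\circ\Gamma$. For every $\phi\in\mathcal A$, locally uniformly in $t\in\mathbb R$,*
$$\langle W_\hbar U_\hbar^t\varphi_\hbar,\phi\rangle\longrightarrow\int\phi\,d\mu_t,\qquad\text{where}\quad \mu_t:=\Phi^t_*\Gamma_*m=\Gamma_*(g_t\sigma).$$
*In particular, $\mu_t$ is a probability measure on the graph of $P+\nabla v$, and $\mu_0=\delta(\eta-P-\nabla v(x))\,dm(x)$.*

**(c)** *For all $f\in C^1(\mathbb R\times\mathbb T^n)$ and $t\in\mathbb R$,*
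$$\int_0^t\!\!\int(\partial_sf+\nabla S\cdot\nabla_xf)\,g_s\,d\sigma\,ds=\int f(t,\cdot)\,g_t\,d\sigma-\int f(0,\cdot)\,g\,d\sigma.$$

This covers the main results of [PZ], namely Theorems 4.8 and 5.1 and Proposition 5.3 in the arXiv numbering. It holds for both types of solution in both directions of time. The continuity equation in [PZ] is written without boundary terms, and is the case of (c) where $f$ vanishes at times $0$ and $t$. Their test space needs a correction, explained in §4.

## 2. Previous work and what is new

For a fixed amplitude, the monokinetic limit and its transport are classical [LP]; see [BGMP] for rough momentum profiles. In that case $m$ is absolutely continuous, so differentiability of $S$ Lebesgue-almost everywhere suffices. Parmeggiani and Zanelli [PaZ] obtained Mather measures as Wigner measures using regularized weak KAM phases.

In the theorem above, the phase is not regularized and $m$ may be singular. One must pass to the limit in a product of weakly convergent densities and functions converging only pointwise to a possibly discontinuous limit.

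To my knowledge, the only proof in the literature is that of [PZ]. Zanelli [Z] reuses it for limit densities supported where the phase is differentiable. Its propagation step can be replaced by Egorov's theorem [Zw, Theorem 15.2]. That replacement imports the pseudodifferential calculus and does not address the rough phase.

| Step | Proof in [PZ] | Proof here |
|---|---|---|
| Limit of the rough phase | Continuity of $\nabla v$ on its domain, and a quoted limit theorem for simultaneously varying functions and measures | Monotone chord slopes and dominated convergence |
| $w$ lies on the graph | Quoted through the Aubry set | Derived from (1) and (2) |
| Propagation | Calderón–Vaillancourt, Weyl composition, weak compactness, uniqueness for Liouville's equation | Integration by parts and Taylor's formula |
| The limit is a probability measure | Two tightness results and Prokhorov's theorem | Read off from the formula |

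The new step is the squeeze in Lemma 1, which applies a familiar device of convex analysis [R, §§23–24] to separate the two limits. It also gives the error bound in §5, which is not in [PZ] or [Z].

The other two lemmas use known ideas. Lemma 2 is classical weak KAM theory [F, M]. Lemma 3 is the Wigner equation of [LP], tested along the flow as in the usual proof of Egorov's theorem. Both are proved in full.

## 3. Proof

**Lemma 1 (squeeze).** *Let $S=P\cdot x+v$ with $v$ periodic. Suppose that $S-\frac\lambda2|x|^2$ is concave or convex for some $\lambda\in\mathbb R$. If (3) holds and $S$ is differentiable $m$-almost everywhere, then*
$$\langle W_\hbar\varphi_\hbar,\phi\rangle\to\int\phi(x,\nabla S(x))\,dm(x)\qquad\text{for all }\phi\in\mathcal A.$$

*Proof.* Fix $y\in\mathbb R^n$. For $r\ne0$ define
$$q_r(x)=\frac{S(x+ry)-S(x)}r-\frac\lambda2r|y|^2.$$
This function is continuous and periodic in $x$. It is monotone in $r\in\mathbb R\setminus\{0\}$, being a chord slope of the concave or convex function $r\mapsto S(x+ry)-\frac\lambda2r^2|y|^2$. Hence, for $\hbar\le2\varepsilon$,
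$$\theta_\hbar:=\frac{S(x+\frac{\hbar y}2)-S(x-\frac{\hbar y}2)}\hbar=\frac{q_{\hbar/2}+q_{-\hbar/2}}2\quad\text{lies between }q_\varepsilon\text{ and }q_{-\varepsilon}.\tag{5}$$

The translation estimate $\|a(\cdot+h)-a\|_2\le|h|\,\|\nabla a\|_2$ gives
$$\big\|R_\hbar\varphi_\hbar(\cdot,y)-|a_\hbar|^2e^{i\theta_\hbar}\big\|_1\le\hbar|y|\,\|\nabla a_\hbar\|_2\to0.\tag{6}$$

By (5), $|e^{i\theta_\hbar}-e^{iq_\varepsilon}|\le|q_\varepsilon-q_{-\varepsilon}|$. The functions $q_{\pm\varepsilon}$ are continuous and independent of $\hbar$. So (3) and (6) give, for $F\in C(\mathbb T^n)$,
$$\limsup_{\hbar\to0}\Big|\int F\,R_\hbar\varphi_\hbar(\cdot,y)\,dx-\int Fe^{iq_\varepsilon}\,dm\Big|\le\|F\|_\infty\int|q_\varepsilon-q_{-\varepsilon}|\,dm.$$

As $\varepsilon\to0$, both $q_{\pm\varepsilon}$ tend to $y\cdot\nabla S$ $m$-almost everywhere, while staying between $q_1$ and $q_{-1}$. By dominated convergence,
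$$\int F\,R_\hbar\varphi_\hbar(\cdot,y)\,dx\to\int Fe^{iy\cdot\nabla S}\,dm.$$
Take $F=\hat\phi(\cdot,y)$ and integrate in $y$, using (4) for domination. ∎

**Lemma 2 (weak KAM phases).** *Let $S$ satisfy one of the identities (2), and put $\Lambda=1+\|D^2V\|_\infty$. Then $S-\frac\Lambda2|x|^2$ is concave for negative type, and $S+\frac\Lambda2|x|^2$ is convex for positive type. In both cases,*
$$|S(x+h)-S(x)-\eta\cdot h|\le\tfrac\Lambda2|h|^2\qquad\text{for }(x,\eta)\in\operatorname{supp}w,\ h\in\mathbb R^n.\tag{7}$$

*Proof.* Reversing curves and changing the signs of $S$, $P$ and $\eta$ exchanges the two types. It preserves (1) and the invariance of the measure. So assume negative type.

The curves of finite action ending at $x$ are $s\mapsto\beta(s)+sx$, with $\beta(1)=0$ and $\dot\beta\in L^2$. For each $\beta$, the function $x\mapsto S(\beta(0))+I(\beta+sx)$ has Hessian at most $\Lambda$. By (2), $S-\frac\Lambda2|x|^2$ is an infimum of concave functions, hence concave.

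Let $\gamma$ be the solution of $\ddot\gamma=-\nabla V(\gamma)$ with initial data $(x,\eta)$, and consider
$$I(\gamma)-S(\gamma(1))+S(\gamma(0))=\int_0^1\big(L(\gamma,\dot\gamma)-P\cdot\dot\gamma+\bar H(P)\big)\,ds-v(\gamma(1))+v(\gamma(0)).$$
This is a continuous function of $(x,\eta)\in\mathbb T^n\times\mathbb R^n$, and it is nonnegative by (2). Its $w$-integral is zero by invariance and (1). It therefore vanishes on $\operatorname{supp}w$.

For $(x,\eta)\in\operatorname{supp}w$, apply (2) to the curve $\gamma+(1-s)h$, which joins $x+h$ to $\gamma(1)$. This gives
$$S(x+h)-S(x)\ge I(\gamma)-I\big(\gamma+(1-s)h\big)\ge\eta\cdot h-\tfrac\Lambda2|h|^2.$$
The second inequality is Taylor's formula, since the first variation of $I$ is $\int_0^1\frac d{ds}[(1-s)\dot\gamma]\cdot h\,ds=-\eta\cdot h$.

Concavity provides a vector $p$ with $S(x+h)-S(x)\le p\cdot h+\frac\Lambda2|h|^2$ for all $h$. The two bounds force $p=\eta$, which proves (7). ∎

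**Lemma 3 (transport).** *For $\phi\in C_c^\infty(\mathbb T^n\times\mathbb R^n)$ and $T>0$, there is $C$ such that*
$$\big|\langle W_\hbar U^t_\hbar u,\phi\rangle-\langle W_\hbar u,\phi\circ\Phi^t\rangle\big|\le C\hbar^2\qquad\text{whenever }\|u\|_2=1,\ |t|\le T.$$

*Proof.* Both pairings are continuous in $u\in L^2$. We may thus take $u$ to be a finite sum of eigenfunctions of $-\frac{\hbar^2}2\Delta+V$. Then $R_s=R_\hbar U_\hbar^su$ is smooth with bounded derivatives, and the Schrödinger equation gives
$$\partial_sR_s=i\nabla_x\!\cdot\!\nabla_yR_s-i\,\frac{V(x+\frac{\hbar y}2)-V(x-\frac{\hbar y}2)}\hbar\,R_s.$$

The function $\phi_s=\phi\circ\Phi^{t-s}$ satisfies $\partial_s\phi_s=-\eta\cdot\nabla_x\phi_s+\nabla V\cdot\nabla_\eta\phi_s$. Equivalently,
$$\partial_s\hat\phi_s=-i\nabla_x\!\cdot\!\nabla_y\hat\phi_s+i\,(y\cdot\nabla V)\,\hat\phi_s.$$
By conservation of energy, the $\phi_s$ are supported in one compact set. So $\hat\phi_s$ and its derivatives decay rapidly in $y$, uniformly for $|t-s|\le T$.

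Now differentiate the pairing. The mixed derivatives cancel on integrating by parts, leaving
$$\frac d{ds}\iint\hat\phi_sR_s\,dx\,dy=i\iint\Big(y\cdot\nabla V(x)-\frac{V(x+\frac{\hbar y}2)-V(x-\frac{\hbar y}2)}\hbar\Big)\hat\phi_sR_s\,dx\,dy.$$
The bracket is $O(\hbar^2|y|^3)$ by Taylor's formula. By (4), the right side is $O(\hbar^2)$. Integrate from $s=0$ to $s=t$. ∎

**Proof of the theorem.**

(a) By (7), $\nabla S(x)$ exists and equals $\eta$ for every $(x,\eta)\in\operatorname{supp}w$. Since $\operatorname{supp}\sigma=\operatorname{pr}(\operatorname{supp}w)$, this proves (a).

(b) Since $m\ll\sigma$, Lemma 2 shows that Lemma 1 applies. For $\phi\in C_c^\infty$, Lemmas 3 and 1 give
$$\langle W_\hbar U^t_\hbar\varphi_\hbar,\phi\rangle=\langle W_\hbar\varphi_\hbar,\phi\circ\Phi^t\rangle+O(\hbar^2)\longrightarrow\int\phi\circ\Phi^t\,d(\Gamma_*m)=\int\phi\,d\mu_t.$$
The Wigner transforms and the $\mu_t$ have norm at most one on $\mathcal A$, and $\{\phi\circ\Phi^t:|t|\le T\}$ is compact in $\mathcal A$. Hence the convergence is uniform for $|t|\le T$, and it extends by density to all $\phi\in\mathcal A$.

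By (a), $\mu_0=(g\circ\operatorname{pr})\,w$. The invariance of $w$ then gives
$$\mu_t=(g\circ\operatorname{pr}\circ\,\Phi^{-t})\,w=\Gamma_*(g_t\sigma).$$

(c) Integrate the identity
$$\frac d{ds}f(s,\operatorname{pr}\Phi^sz)=(\partial_sf+\eta\cdot\nabla_xf)(s,\Phi^sz)$$
against $ds\,d\mu_0(z)$, and use $\mu_s=\Gamma_*(g_s\sigma)$. ∎

The proof is complete. The next two sections compare conventions and record the rate.

## 4. Comparison with the formulation in [PZ]

**The pairing.** In [PZ], $W_\hbar u(x,\hbar k/2)$ is the $k$-th Fourier coefficient of $z\mapsto u(x+z)\overline{u(x-z)}$. It is paired with $\phi$ by
$$\sum_{\eta\in\frac\hbar2\mathbb Z^n}\int\phi(x,\eta)\,W_\hbar u(x,\eta)\,dx.$$
The function of $z$ above is continuous with values in $L^1(\mathbb T^n_x)$. Fejér's theorem at $z=\hbar y/2$ shows that, for $\phi\in\mathcal A$, the Fejér means of this sum converge to our pairing. In particular, the two agree whenever the sum converges absolutely.

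**The test functions.** The convergence proof in [PZ] treats functions whose phase-space Fourier transform has compact support. This is also the test class of [Z], and it is contained in $\mathcal A$. The statements in [PZ], however, use its uniform closure $A$, which is $C_0(\mathbb T^n\times\mathbb R^n)$.

Since $C_c^\infty$ is dense in $A$, part (b) has two consequences.

- Every weak-$*$ limit in $A'$, or in $L^\infty([-T,T];A')$, equals $\mu_t$. This is how [PZ, Theorem 5.1] is phrased.
- Convergence against all of $A$ holds along any subsequence on which the Wigner transforms are bounded in total variation.

By Banach–Steinhaus, that boundedness is also necessary. So we obtain convergence in $A'$ in every case in which it is true. The bound is asserted for all $L^2$-bounded families in [PZ, §2.1.3], but it can fail even under the hypotheses of the theorem.

**Example.** Take $n=1$, $V=0$, $P=0$, $v=0$ and $\hbar=1/N$. Let $w$ be the uniform measure on the zero section, and set
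$$a_\hbar(x)=c_N\Big(1+\frac1{\sqrt{\log N}}\sum_{k=1}^N\frac{\sin kx}k\Big),$$
where $c_N>0$ normalizes the $L^2$ norm. The sine sums are uniformly bounded. Hence $a_\hbar\to(2\pi)^{-1/2}$ uniformly, and $a_\hbar>0$ for large $N$. Also $\hbar\|a_\hbar'\|_2=O(N^{-1/2})$. Thus (3) holds with $m=\sigma$.

If $\alpha_j$ are the Fourier coefficients of $a_\hbar$, then
$$W_\hbar a_\hbar(x,\hbar k/2)=\sum_{j+l=k}\alpha_j\overline{\alpha_l}\,e^{i(j-l)x}.$$
The coefficient of $e^{ikx}$ is $\alpha_k\overline{\alpha_0}$. The total variation is therefore at least
$$2\pi\sum_{k=1}^N|\alpha_k\alpha_0|\ge\pi c_N^2\sqrt{\log N}\to\infty.$$
No subsequence converges against all of $C_0$. The convergence in [PZ, Theorem 4.8] must therefore be read with a smaller test space, such as the one in its proof or the larger space $\mathcal A$ used here.

## 5. A rate of convergence

**Proposition.** *In the setting of the theorem, let $d_\hbar$ be the 1-Wasserstein distance between $|a_\hbar|^2dx$ and $m$. For $\phi\in C_c^\infty$ and $|t|\le T$,*
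$$\Big|\langle W_\hbar U_\hbar^t\varphi_\hbar,\phi\rangle-\int\phi\,d\mu_t\Big|\le C_{\phi,T,V}\big(\hbar+\hbar\|\nabla a_\hbar\|_2+d_\hbar\big).$$

*Proof.* Let $x\in\mathbb T^n$, $x_0\in\operatorname{supp}\sigma$ and $y\neq0$. Put $\rho=\operatorname{dist}(x,x_0)+\hbar|y|$ and $\varepsilon=\rho/|y|\ge\hbar$. For suitable lifts, $x$ is within $\rho$ of $x_0$, and $x\pm\varepsilon y$ are within $2\rho$ of $x_0$. With $|\lambda|=\Lambda$, estimate (7) gives
$$|q_{\pm\varepsilon}(x)-y\cdot\nabla S(x_0)|\le\frac\Lambda{2\varepsilon}(4\rho^2+\rho^2)+\frac\Lambda2\varepsilon|y|^2=3\Lambda|y|\rho.$$
By (5), the same bound holds with $\theta_\hbar(x)$ in place of $q_{\pm\varepsilon}(x)$.

Integrate in $(x,x_0)$ against an optimal coupling of $|a_\hbar|^2dx$ and $m$, and use (6). For Lipschitz $F$ this yields
$$\begin{aligned}\Big|\int F\,R_\hbar\varphi_\hbar(\cdot,y)\,dx-\int Fe^{iy\cdot\nabla S}\,dm\Big|\le{}&\operatorname{Lip}(F)\,d_\hbar\\&+\|F\|_\infty|y|\big(\hbar\|\nabla a_\hbar\|_2+3\Lambda(d_\hbar+\hbar|y|)\big).\end{aligned}$$
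Take $F=\widehat{\phi\circ\Phi^t}(\cdot,y)$, whose $C^1$ norm decays rapidly in $y$, uniformly for $|t|\le T$. Integrate in $y$ and apply Lemma 3. ∎
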